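\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\title[Null sets, analytic structure and flows]{Null sets, analytic structure and flows in weak-$*$ Dirichlet algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

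\begin{document}

\begin{abstract}
We determine the structure of the weak-$*$ Dirichlet algebras on a standard probability space whose zero sets are null, that is, which satisfy the uniqueness theorem of F.\ \& M.\ Riesz. Every such algebra is the algebra of analytic functions of an ergodic flow, provided that time along an orbit is specified only up to an affine change. By a theorem of Muhly, the same description applies to the weak-$*$ Dirichlet algebras that are integral domains, and to those that are maximal. This was known when the underlying character has a non-trivial Gleason part, in which case one gets $H^\infty$ of the disc. The main step is an extension of Wermer's embedding theorem to one-point parts: the uniqueness theorem alone forces almost every boundary point to lie on the edge of an analytic half-plane in the spectrum.
\end{abstract}
\maketitle

\section{Introduction}

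Let $(X,m)$ be a standard probability space, and write $m(f)=\int f\,dm$. A unital weak-$*$ closed subalgebra $A\subset L^\infty(m)$ is a \emph{weak-$*$ Dirichlet algebra} if $m$ is multiplicative on $A$ and $A+\ol A$ is weak-$*$ dense in $L^\infty(m)$. These two axioms yield most of classical Hardy space theory \cite{H,SW}. They describe the commutative case, with scalar diagonal, of Arveson's subdiagonal algebras \cite{Ar}, and they have been the model for noncommutative function theory \cite{BL}.

Our starting point is the work of Blecher and Clou\^atre on null projections \cite{BC}. For $H^\infty(\bD)$, a closed subset of the Shilov boundary is null exactly when a non-zero function vanishes on it. One half of this survives in general. Indeed, the extension of the Amar--Lederer theorem in \cite[Theorem 9.4]{BC} shows that a closed projection $q\in L^\infty(m)^{**}$ with $m(q)=0$ is dominated by an $A$-peak projection $p$ with $m(p)=0$. The other half is the uniqueness theorem of F.\ \& M.\ Riesz, and it does not follow from the axioms. We say that $A$ has the \emph{uniqueness property} if no non-zero element of $A$ vanishes on a set of positive measure. Our purpose is to describe all the algebras with this property.

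Let us recall what is known. Muhly \cite{Mu1} proved that the uniqueness property is equivalent to $A$ being an integral domain, and to $A$ being maximal among proper weak-$*$ closed subalgebras of $L^\infty(m)$; see also \cite{N}. If the Gleason part of $m$ is non-trivial, then Wermer's embedding theorem \cite{W,H} supplies an analytic disc, and Merrill \cite{Me} showed that a maximal algebra must be $H^\infty(\bD)$. Examples with trivial part are given by the functions that are analytic along the orbits of an aperiodic ergodic flow \cite{Mu2}. For the algebra of an ordered abelian group, the uniqueness property holds exactly when the order is Archimedean (see \cite{HL}), and then H\"older's embedding of the group in $\bR$ produces a flow. Flows are also a basic source of subdiagonal algebras \cite{KT,LM}, and subdiagonal algebras of type~1 are known to come from periodic flows \cite{J}. In all of these converse statements, the flow is built from a given group or from wandering vectors. A general algebra with trivial part offers neither.

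We show that a flow is nevertheless always present. Its orbits carry an affine structure but no preferred unit of length, which leads to the following definition. Let
\[
\widetilde M=L^\infty(X\times(0,\infty),\,m\times dr/r),\qquad (D_cF)(x,r)=F(x,cr),
\]
and view $L^\infty(m)$ inside $\widetilde M$. An \emph{affine flow} over $(X,m)$ is a weak-$*$ continuous one-parameter group $(\alpha_t)$ of measure-preserving automorphisms of $\widetilde M$ such that
\[
D_c\,\alpha_t=\alpha_{ct}\,D_c,\qquad c>0,\ t\in\bR .
\]
It is \emph{ergodic} if it fixes no non-constant element of $L^\infty(m)$. As usual, $\alpha$ can be realized by a measurable point flow. We let $H^\infty(\alpha)$ consist of those $f\in L^\infty(m)$ for which $t\mapsto(\alpha_tf)(x,r)$ lies in $H^\infty(\bR)$ for almost every $(x,r)$. A flow $(T_t)$ on $X$ that preserves $m$ gives the affine flow $(x,r)\mapsto(T_{rt}x,r)$, with the same analytic functions. Other examples are the horocycle flows on the backward orbits of finite Blaschke products \cite{Mc,IU}.

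\begin{theoremx}\label{T:A}
Let $A\ne\bC$ be a weak-$*$ Dirichlet algebra on a standard probability space $(X,m)$. The following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item A closed projection $q\in L^\infty(m)^{**}$ satisfies $m(q)=0$ if and only if $aq=0$ for some non-zero $a\in A$.
\item $A$ has the uniqueness property.
\item $A$ is an integral domain.
\item $A$ is a maximal weak-$*$ closed subalgebra of $L^\infty(m)$.
\item $A=H^\infty(\alpha)$ for an ergodic affine flow $\alpha$ over $(X,m)$.
\end{enumerate}
\end{theoremx}

The new implication is (ii)$\Rightarrow$(v). It rests on an existence theorem for analytic structure, which covers the case left out by Wermer's theorem. Recall that a uniform algebra $B$ on $X$ is \emph{logmodular} if $\log|B^{-1}|$ is dense in $\mathrm C_\bR(X)$; this includes all Dirichlet algebras. We write $\bH$ for the upper half-plane. A map $\eta$ from $\bH$ or $\bD$ into the spectrum of $B$ is \emph{analytic} if $f\circ\eta$ is holomorphic for every $f\in B$.

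\begin{theoremx}\label{T:B}
Let $B$ be a logmodular algebra on a compact metric space $X$. Let $\phi\notin X$ be a character with trivial Gleason part and representing measure $m$. Assume that the weak-$*$ closure $A$ of $B$ in $L^\infty(m)$ has the uniqueness property. Then there is a Borel family $(\gamma_x)$, defined for $m$-almost every $x$, of analytic bijections from $\bH$ onto Gleason parts of $B$ with the following properties.
\begin{enumerate}[{\rm (a)}]
\item The map $\gamma_x$ has non-tangential limit $x$ at $0$, and non-tangential limits in $X$ almost everywhere on $\bR$. The closure of its range contains $\phi$.
\item The image of $m\times dr/r$ under $(x,r)\mapsto\gamma_x(r\,\cdot)$ is invariant under the translations $\eta\mapsto\eta(t+\cdot)$, $t\in\bR$.
\item A function $u\in L^\infty(m)$ lies in $A$ if and only if $u\circ\gamma_x\in H^\infty(\bR)$ for almost every $x$.
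\end{enumerate}
\end{theoremx}

Section \ref{S:mart} produces a continuous martingale in the spectrum, running from $\phi$ to a point of $X$ with law $m$. Here we use the disc theorem of Poletsky and Bu--Schachermayer. The connection between conformal martingales and weak-$*$ Dirichlet algebras goes back to Varopoulos \cite{V}.

The heart of the paper is Section \ref{S:part}, where we prove that this martingale spends its whole life in a single Gleason part. The idea is that Toeplitz operators, applied to functions of the conjugates of small sets, allow the endpoint to detect any change of part. The uniqueness property forbids the endpoint from carrying that much information.

In Section \ref{S:entrance} we show that the martingale enters its part through an ideal boundary point, which we place at infinity. In Section \ref{S:endpoint} we show that the part and the entrance point are determined by the endpoint. The flow is assembled in Section \ref{S:flow}. Commutativity is used throughout, and we make no claim about noncommutative subdiagonal algebras.

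We end with some conventions. We use standard stochastic calculus as in \cite{RY}, and the bracket $[\cdot,\cdot]$ is complex bilinear. For function theory on the disc we refer to \cite{Gar}. The letter $C$ denotes constants that may change from line to line.

\section{Conformal martingales in the spectrum}\label{S:mart}

From here to the end of Section \ref{S:endpoint}, $B$ is a logmodular algebra on a compact metric space $X$, with spectrum $\M$. We fix $\phi\in\M\setminus X$ with representing measure $m$, and \emph{we assume that the weak-$*$ closure $A$ of $B$ in $L^\infty(m)$ has the uniqueness property}. We need the following classical facts \cite{H,SW,Ga1}.

\begin{enumerate}[(H1)]
\item Each $y\in\M$ has a unique representing measure $m_y$ on $X$. It satisfies Jensen's inequality and depends weak-$*$ continuously on $y$. If $H^2$ is the closure of $B$ in $L^2(m)$ and $H^2_0=H^2\ominus\bC$, then $L^2(m)=H^2\oplus\ol{H^2_0}$ and $A=H^2\cap L^\infty(m)$.
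\item If $y,y'$ lie in different Gleason parts, then $m_y\perp m_{y'}$ and
\[
\sup\{|g(y)-g(y')|:g\in B,\ |\re g|\le1\}=\infty .
\]
\item If the part $L$ of $y$ is non-trivial, then there are a unimodular $Z$ with $H^2_0(m_y)=ZH^2(m_y)$ and an analytic bijection $\Gamma:\bD\to L$ such that
\[
m_{\Gamma(z)}=\frac{1-|z|^2}{|Z-z|^2}\,m_y .
\]
Every analytic map into $L$ is of the form $\Gamma\circ\psi$ with $\psi$ holomorphic.
\end{enumerate}
Thus a non-trivial part has a conformal structure, an ideal boundary circle and a pseudohyperbolic metric $\rho$. The map $\Gamma$ is unique up to rotation. Among all analytic maps $\bD\to\M$, those arising in (H3) are singled out by the Borel condition
\[
\sup\{|(f\circ\Gamma)'(0)|:f\in B,\ m_{\Gamma(0)}(|f|^2)<1\}=1 .
\]
Hence $\Gamma$, and with it $Z$, can be chosen to depend on $y$ in a Borel fashion.

\begin{lemma}\label{L:mart}
There is a continuous $\M$-valued process $(Y_t)_{0\le t\le\infty}$ such that $f(Y_t)$ is a martingale for each $f\in B$, the law of $Y_\infty$ is $m$, $Y_0=\phi$, and $Y_t\neq\phi$ for all $t>0$.
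\end{lemma}
\begin{proof}
Use a dense sequence $(f_k)$ in the open unit ball of $B$ to embed $\M$ in $\ol\bD^{\,\bN}$. Then $\M$ is the polynomial hull of $X$. Let $\mu_n$ be the law of $(f_1,\dots,f_n)$ under $m$, and let $z_n$ be its barycentre. By Bremermann's theorem \cite{Ga2}, a continuous plurisubharmonic function on a polydisc is a locally uniform limit of functions $\max_jc_j\log|h_j|$, with $c_j>0$ and $h_j$ holomorphic. Jensen's inequality and smoothing therefore give $v(z_n)\le\int v\,d\mu_n$ for every plurisubharmonic $v$ on $\bD^n$. By \cite{P,BS}, a compactly supported probability measure with this property is a weak limit of boundary distributions of holomorphic maps $\bD\to\bD^n$ sending $0$ to $z_n$. Padding with zeros, we get holomorphic maps $F_n:\bD\to\ol\bD^{\,\bN}$ such that $F_n(0)\to\phi$ and the boundary distributions tend to $m$.

Compose $F_n$ with Brownian motion started at $0$ and stopped on $\bT$. Change time so that the coordinates of the resulting process $Y^n$ satisfy
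\[
\sum_k2^{-k}[Y^{n,k},\ol{Y^{n,k}}]_t=t\wedge\zeta_n .
\]
Then $\bE\zeta_n\le1$ and $Y^n$ is constant after $\zeta_n$. By Kolmogorov's criterion, the laws of the $Y^n$ are tight in $\mathrm C([0,\infty],\ol\bD^{\,\bN})$. Let $Y$ be a limit. Polynomials in $Y$ are bounded martingales, $Y_0=\phi$, and $Y_\infty$ has law $m$. In particular $|p(Y_t)|\le\max_X|p|$ for all polynomials $p$, so $Y_t\in\M$.

Finally, restart $Y$ at the finite time $\inf\{t:Y_t\ne\phi\}$. For every $t>0$ some coordinate is now non-constant on $[0,t]$. Each coordinate is a time-changed planar Brownian motion, so it never returns to its initial value once it has moved.
\end{proof}

Let $(\F_t)$ be the usual augmented filtration of $Y$, with conditional expectations $\bE_t$. We identify $u\in L^1(m)$ with $u(Y_\infty)$, and we write $\bE_X$ for the conditional expectation given $Y_\infty$. Put $\widehat u(y)=\int u\,dm_y$ and $u_t=\bE_tu$.

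For a stopping time $\tau$, the conditional law of $Y_\infty$ given $\F_\tau$ represents $Y_\tau$, so it equals $m_{Y_\tau}$. Thus $u_\tau=\widehat u(Y_\tau)$ almost surely. The martingale $(u_t)$ is continuous if $u\in\mathrm C(X)$, and hence for every $u\in L^1(m)$ by Doob's inequality. The \emph{lifetime} $\zeta=\inf\{t:Y_t\in X\}$ is positive, and $Y$ is constant after $\zeta$.

For $g,h\in B$ the product $g_th_t$ is a martingale, so $[g,h]=0$. This extends to $g,h\in H^2$. Let $\K$ be the closed span in $L^2(\bP)$ of the integrals $\int_0^\infty k\,dg$, with $g\in H^2$ and $k$ bounded and predictable. Then $\K$ contains $H^2_0$, and it is orthogonal to $\ol\K$ and to the constants. By (H1), the orthogonal projection onto $\K$ satisfies
\begin{equation}\label{E:PK}
P_\K\,L^2(m)\subset L^2(m).
\end{equation}

The uniqueness property will mostly be used in the following form.

\begin{lemma}\label{L:pos}
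Let $u\in L^\infty(m)$ be non-negative and non-zero. Then, almost surely, $u_t>0$ for all $t<\zeta$.
\end{lemma}
\begin{proof}
Let $\sigma=\inf\{t:u_t=0\}$, so that $\sigma=\infty$ on $\{u>0\}$. Given $f\in B$, put $g=\bE_X(f_\infty-f_\sigma)$. For $h\in B$ we have
\[
m(gh)=\bE(f_\infty h_\infty)-\bE(f_\sigma h_\sigma)=0,
\]
so $g\in A$. Since $g$ vanishes on $\{u>0\}$, we get $g=0$. Hence $\bE|f_\infty-f_\sigma|^2=m(g\ol f)=0$. Therefore $Y_\sigma=Y_\infty\in X$, and $\sigma\ge\zeta$.
\end{proof}

\section{Confinement to a Gleason part}\label{S:part}

\subsection{Test functions}
For $\re a>0$ and $\re w\ge0$, put
\[
\Phi_a(w)=\frac{2\re a}{w+\ol a},\qquad
\beta_a(w)=1-|1-\Phi_a(w)|^2=\frac{4\re a\,\re w}{|w+\ol a|^2}.
\]
Note that $\Phi_a$ takes values in the closed disc of radius $1$ about $1$. Let $\mu$ be the measure on the right half-plane with density $1/\re a$ with respect to area.

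\begin{lemma}\label{L:int}
Let $w,w'$ have real parts $p,p'\ge0$. Then
\begin{enumerate}[{\rm (i)}]
\item $\int\beta_a(w)^{3/2}\,d\mu(a)\le Cp$,
\item $\int|\Phi_a(w')|^2\,|\Phi_a(w)-\Phi_a(w')|^2\,\beta_a(w)\,d\mu(a)\le Cp$,
\item $|w-w'|\le p+p'+\mu\{a:|\Phi_a(w)-\Phi_a(w')|\ge1/10\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume $p>0$. Integration in $\im a$ leaves
\[
16p^{3/2}\int_0^\infty s^{1/2}(p+s)^{-2}\,ds=Cp .
\]

(ii) Put $d=|w-w'|$, $r=|w+\ol a|$ and $r'=|w'+\ol a|$. Then
\[
|\Phi_a(w)-\Phi_a(w')|=\frac{2d\re a}{rr'},\qquad \re a\le\min(r,r'),\qquad d\le r+r'.
\]
With respect to area, the integrand is
\[
64p\,\frac{(\re a)^4d^2}{(rr')^4}\le\frac{64p\,d^2}{\max(r,d/2)^4},
\]
and the integral of the right side over the plane is at most $512\pi p$.

(iii) Assume $d>p+p'$. If $d\le\re a\le2d$ and $|\im(a-w)|\le d$, then $r\le4d$ and $r'\le5d$, so $|\Phi_a(w)-\Phi_a(w')|\ge1/10$. This rectangle has measure $2d\log2\ge d$.
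\end{proof}

Fix a finite Borel partition of $X$. For a cell $S$, let $w^S\in H^2$ be the function with real part $1_S$ and real mean, which exists by (H1). The martingales $\re w^S_t$ are non-negative and add up to $1$. We consider the processes
\[
\Phi_t=\Phi_a(w^S_t),\qquad\beta_t=\beta_a(w^S_t),
\]
and suppress their dependence on $(S,a)$. By It\^o's formula, $\Phi$ is a bounded conformal martingale, and is a stochastic integral with respect to $w^S$. For a stopping time $\tau$,
\begin{equation}\label{E:freeze}
\bE_\tau|\Phi_\infty-\Phi_\tau|^2\le\beta_\tau1_{\{\tau<\infty\}} .
\end{equation}
For non-negative random variables $\Xi=\Xi_{S,a}$, put
\[
I(\Xi)=\sum_S\int\bE\,\Xi_{S,a}\,d\mu(a),
\]
and use the same notation for events. We call a family of events \emph{controlled} if $I$ is bounded on it independently of the partition. Lemma \ref{L:int}(i) gives the pathwise bound
\begin{equation}\label{E:beta}
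\sum_S\int\beta_t^{3/2}\,d\mu\le C .
\end{equation}
In particular, $\{\beta_\tau>c\}$ is controlled for each $c>0$ and each stopping time $\tau$ that does not depend on $(S,a)$.

\begin{lemma}\label{L:bracket}
For $h\in B$ we have $I(|[\Phi,\ol h]_\infty|^2)\le C\|h\|^2$.
\end{lemma}
\begin{proof}
On the unit disc, $\partial\ol\partial(1-|z|^2)^{1/2}\le-\frac14(1-|z|^2)^{-3/2}$. Apply It\^o's formula to $\beta^{1/2}$ until $\beta$ vanishes, after which $\Phi$ is constant. We find that
\[
V_t=\int_0^t\beta^{-3/2}\,d[\Phi,\ol\Phi]
\]
satisfies $\bE_\tau(V_\infty-V_\tau)\le4$ for all stopping times $\tau$.

Let $\eta$ be a bounded random variable and let $\eta_t=\bE_t\eta$. Integration by parts and Doob's inequality give
\[
\bE\int|\eta_t|^2\,dV_t\le4\,\bE\sup_t|\eta_t|^2\le16\,\bE|\eta|^2 .
\]
By the Kunita--Watanabe inequality,
\[
\big|\bE(\eta\,[\Phi,\ol h]_\infty)\big|^2=\Big|\bE\int\eta_t\,d[\Phi,\ol h]_t\Big|^2
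\le16\,\bE|\eta|^2\ \bE\int\beta^{3/2}\,d[h,\ol h].
\]
Hence $\bE|[\Phi,\ol h]_\infty|^2\le16\,\bE\int\beta^{3/2}\,d[h,\ol h]$, and \eqref{E:beta} finishes the proof.
\end{proof}

The next lemma says that, off a controlled family, $\Phi$ integrates a given martingale as though $\Phi$ had bounded variation.

\begin{lemma}\label{L:chain}
Let $k$ be a continuous martingale with $|k|\le1$, not depending on $(S,a)$. Then
\[
I\Big(\sup_t\Big|\int_0^tk\,d\Phi\Big|>52\Big)\le C .
\]
\end{lemma}
\begin{proof}
For $n\ge0$, sample $k$ at time $0$ and at the successive times when it has moved by $2^{-n}$. Let $k^n$ be the resulting predictable step process, and let $k^{-1}=0$. Put $d^n=k^n-k^{n-1}$. Then $|d^n|\le3\cdot2^{-n}$ and $\int k\,d\Phi=\sum_n\int d^n\,d\Phi$.

Fix $n$. List the sampling times of $k^n$ and $k^{n-1}$ together as $0=\sigma_0\le\sigma_1\le\cdots$, and let $N$ be the last index with $\sigma_N<\infty$. These times do not depend on $(S,a)$, and $d^n$ is constant between them. Burkholder's inequality for the sampled martingales gives $\bE N^9\le C4^{9n}$.

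Put $\Delta_j=\Phi_{\sigma_j}-\Phi_{\sigma_{j-1}}$, and let $J$ be the first index $j\ge1$ such that
\[
\min(|\Phi_{\sigma_{j-1}}|,|\Delta_j|)>j^{-2}.
\]
Let $\tau=\sigma_J$, with $J=\tau=\infty$ if there is no such index. For $j<J$ we have
\[
|\Delta_j|\le|\Phi_{\sigma_j}|-|\Phi_{\sigma_{j-1}}|+2j^{-2},
\]
whichever of the two quantities is at most $j^{-2}$. Thus $\sum_{j<J}|\Delta_j|\le2+\pi^2/3<6$. Any single increment of $\Phi$ has modulus at most $2$, so
\begin{equation}\label{E:before}
\sup_{t\le\tau}\Big|\int_0^td^n\,d\Phi\Big|\le24\cdot2^{-n}.
\end{equation}

By the definition of $J$ and Lemma \ref{L:int}(ii),
\[
I(\beta_\tau1_{\{\tau<\infty\}})\le
I\Big(\sum_{j\le N}j^8\,|\Phi_{\sigma_{j-1}}|^2\,|\Delta_j|^2\,\beta_{\sigma_j}\Big)
\le C\,\bE N^9\le C2^{18n}.
\]
The Burkholder--Davis--Gundy inequalities and \eqref{E:freeze} give
\[
\bE\sup_{t\ge\tau}\Big|\int_\tau^td^n\,d\Phi\Big|^{40}
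\le C2^{-40n}\,\bE|\Phi_\infty-\Phi_\tau|^{40}
\le C2^{-40n}\,\bE(\beta_\tau1_{\{\tau<\infty\}}).
\]
Consequently,
\[
I\Big(\sup_{t\ge\tau}\Big|\int_\tau^td^n\,d\Phi\Big|>2^{-n/2}\Big)\le C2^{-2n}.
\]
Sum over $n$, and use \eqref{E:before} along with $\sum_{n\ge0}(24\cdot2^{-n}+2^{-n/2})<52$.
\end{proof}

\subsection{The confinement theorem}

\begin{theorem}\label{T:part}
Almost surely, the points $Y_t$ with $t$ rational and $0<t<\zeta$ all lie in one Gleason part.
\end{theorem}
\begin{proof}
Fix $f\in B$ with $\re\phi(f)<0$, and fix $\delta>0$. Put
\[
G=\{\re f_t<0\text{ for all }t\le\infty\},\qquad u=\bE_X1_G,\qquad h=\exp(8f/\delta).
\]
Optional stopping shows that $\bP(G)>0$, so $u\neq0$. Given rationals $0<r<r'$, let $\tau$ be the smaller of $r'$ and the first time $t\ge r$ at which
\begin{equation}\label{E:exit}
\re f_t\le\delta,\quad\text{or}\quad u_t\le\delta,\quad\text{or}\quad|h_t-h_r|\ge1 .
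\end{equation}
We claim that $Y_r$ and $Y_\tau$ almost surely lie in the same part. The constants below may depend on $f$ and $\delta$, but not on the partition.

Let $\Psi_t=\int_0^t\ol h\,d\Phi$ and $g=P_\K(\ol h_\infty\Phi_\infty)$. The product rule gives
\[
g=\Psi_\infty+P_\K[\Phi,\ol h]_\infty ,
\]
so $\{|g-\Psi_\infty|>1\}$ is controlled by Lemma \ref{L:bracket}. Lemma \ref{L:chain}, applied to $\ol h$ stopped when $\re f$ reaches $0$, shows that $G\cap\{|\Psi_\infty|>52\}$ is controlled. The essential point is that $g$ is a function of $Y_\infty$, by \eqref{E:PK}. Therefore
\begin{equation}\label{E:key}
I(u1_{\{|\Psi_\infty|>54\}})\le I(u1_{\{|g|>53\}})+C=I(G\cap\{|g|>53\})+C\le C .
\end{equation}

Let $\sigma$ be either $r$ or $\tau$. By \eqref{E:freeze}, $\bE_\sigma|\Psi_\infty-\Psi_\sigma|^2\le\|h\|^2\beta_\sigma$. Since $0\le u\le1$, Chebyshev's inequality gives $\bE_\sigma(u1_{\{|\Psi_\infty|>54\}})\ge\delta/2$ on the event
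\[
\{u_\sigma\ge\delta,\ |\Psi_\sigma|>55,\ \|h\|^2\beta_\sigma\le\delta/2\}.
\]
By \eqref{E:key} and \eqref{E:beta}, the family $\{u_\sigma\ge\delta,\ |\Psi_\sigma|>55\}$ is thus controlled. Next, Lemma \ref{L:chain} with $k_t=\ol h_{t\wedge\tau}-\ol h_{t\wedge r}$ shows that
\[
\{|\Psi_\tau-\Psi_r-\ol h_r(\Phi_\tau-\Phi_r)|>52\}
\]
is controlled. If $\tau>r$, then $u_r,u_\tau\ge\delta$ and $|h_r|\ge e^8$. Hence, off a controlled family,
\[
|\Phi_\tau-\Phi_r|\le162\,e^{-8}<1/10 .
\]
Lemma \ref{L:int}(iii) now yields, for every partition,
\begin{equation}\label{E:speed}
\bE\sum_S|w^S_\tau-w^S_r|\le C .
\end{equation}

Take finitely many $v\in B$ with $|\re v|\le1$. Up to additive constants, they can be simultaneously approximated in $L^2(m)$ by sums $\sum_Sc_Sw^S$ with $-1\le c_S\le1$. Since $B$ is separable, \eqref{E:speed} and monotone convergence give
\[
\bE\sup\{|v(Y_\tau)-v(Y_r)|:v\in B,\ |\re v|\le1\}\le C .
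\]
The claim follows from (H2).

Apply the claim to all rational $\delta,r,r'$ and to a countable dense set of functions $f$. Let $0<t_0<\zeta$. Since $Y_{t_0}\ne\phi$, one of these functions has $\re f_{t_0}>0$. The corresponding $u$ has $u_{t_0}>0$ by Lemma \ref{L:pos}. Choose $\delta$ smaller than both numbers. By continuity, \eqref{E:exit} does not occur on $[r,r']$ when $r,r'$ are close enough to $t_0$, and then $\tau=r'$. So every $t_0\in(0,\zeta)$ has a neighbourhood whose rational times give points of a single part. As $(0,\zeta)$ is connected, we are done.
\end{proof}

\section{The entrance point}\label{S:entrance}

In this section and the next, \emph{we assume in addition that the part of $\phi$ is trivial}. All times are now positive rationals. Let $L$ be the random part given by Theorem \ref{T:part}. It is non-trivial, because $Y_t\neq\phi$ and $Y_t\to\phi$ as $t\to0$. In particular $\phi\notin L$. On $\{t<\zeta\}$, let $Z_t$ and $\Gamma_t$ be given by (H3) for $y=Y_t$, and put $\omega_t=Z_t(Y_\infty)$. Given $\F_t$, the point $\omega_t$ is uniformly distributed on $\bT$.

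\begin{lemma}\label{L:leaf}
Almost surely on $\{t<\zeta\}$, the following hold.
\begin{enumerate}[{\rm (i)}]
\item The non-tangential limits of $\Gamma_t$ lie in $X$ almost everywhere, and they carry harmonic measure at $z$ to $m_{\Gamma_t(z)}$. The non-tangential limit at $\omega_t$ is $Y_\infty$.
\item $\Gamma_t^{-1}(Y_r)\to\omega_t$ as $r\uparrow\zeta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition on $\F_t$ and put $y=Y_t$. Under the conditional law, $Y_{t+\cdot}$ is a process of the kind considered in Section \ref{S:mart}, started at $y$. So for $v\in L^2(m_y)$, the values $\widehat v(Y_r)$, $r\ge t$, are those of a continuous martingale that reaches $v(Y_\infty)$ at time $\zeta$. If $v$ is orthogonal to all integer powers of $Z_t$, then $\widehat v=0$ on $L$ by (H3), and hence $v=0$. It follows that each $f\in B$ equals $(f\circ\Gamma_t)(Z_t)$ almost everywhere for $m_y$, which gives (i). For (ii), take $v=Z_t$.
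\end{proof}

By (ii), the ideal boundary point of $L$ that corresponds to $\omega_t$ does not depend on $t$. We call it the \emph{exit point}. By (i), for $\xi\in L^2(m)$ the function $\xi\circ\Gamma_t$ almost surely lies in $L^2(\bT)$. It has squared norm $\bE_t|\xi|^2$ and Poisson integral $\widehat\xi\circ\Gamma_t$. If $\xi\in H^2$, then approximation from $B$ shows that $\xi\circ\Gamma_t\in H^2(\bT)$.

\begin{lemma}\label{L:entrance}
There are a sequence of times $t\downarrow0$ and a random analytic bijection $\gamma:\bH\to L$, with non-tangential limit $Y_\infty$ at $0$, such that on $\{t<\zeta\}$
\[
\gamma(z)=\gamma_t(s_t+\eps_tz).
\]
Here $\gamma_t:\bH\to L$ is an $\F_t$-measurable analytic bijection with $\gamma_t(i)=Y_t$, the variable $s_t$ has the standard Cauchy law given $\F_t$, and $0<\eps_t\to0$ almost surely.
\end{lemma}
\begin{proof}
Choose measurably a half-plane coordinate on $L$ that places the exit point at $\infty$. Let $a_t+ib_t$ be the coordinate of $Y_t$. For $r<t<\zeta$, the point $z=\Gamma_t^{-1}(Y_r)$ is $\F_t$-measurable, and
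\[
\frac{a_r-a_t+ib_r}{b_t}=i\,\frac{\omega_t+z}{\omega_t-z}.
\]
Since $\omega_t$ is conditionally uniform, these ratios are tight, uniformly in $r$ and $t$. For fixed $t$ we have $|z|\to1$ as $r\to0$, because $Y_r\to\phi\notin L$. Taking imaginary parts, we find that $b_r\to0$ in probability. Tightness then shows that $(a_t)$ is Cauchy in probability as $t\to0$. Along a sequence, therefore, $a_t+ib_t$ converges almost surely to a real number $e$.

The ideal boundary point with coordinate $e$ is the limit of the initial part of the path. Hence the parametrization $\gamma_t$ of $L$ that sends $i$ to $Y_t$ and $\infty$ to this point is $\F_t$-measurable. Let $\gamma(z)$ be the point with coordinate $e-1/z$. Then $\gamma_t^{-1}\circ\gamma$ fixes $\infty$, so it has the form $s_t+\eps_tz$. The number $s_t$ corresponds to the exit point, so its conditional law is harmonic measure at $i$. Finally,
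\begin{equation}\label{E:Yt}
\gamma^{-1}(Y_t)=(i-s_t)/\eps_t
\end{equation}
tends to $\infty$, while $(s_t)$ is tight. So $\eps_t\to0$ in probability, and we pass to a subsequence.
\end{proof}

From now on $t\to0$ along this sequence. For $z\in\bH$, put $g_z(w)=\re z+w\im z$. The next lemma is a mass transport identity of the kind familiar from Palm theory \cite{Mec}.

\begin{lemma}\label{L:transport}
Let $n$ be either hyperbolic area on $\bH$, or counting measure on $\gamma^{-1}(U)$, where $U\subset\M$ is a Borel set whose intersection with $L$ is almost surely countable. For a Borel function $F(\eta,\sigma)\ge0$ of an analytic map $\eta:\bH\to\M$ and a real number $\sigma$, put
\[
\Lambda(F)=\bE\int_\bH F(\gamma\circ g_z,\,g_z^{-1}(0))\,dn(z).
\]
Then the measure $\Lambda$ is invariant under translations of $\sigma$.
\end{lemma}
\begin{proof}
On $\{t<\zeta\}$, change variables to $z'=x+iy=s_t+\eps_tz$. This turns $n$ into an $\F_t$-measurable measure, and
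\[
\gamma\circ g_z=\gamma_t\circ g_{z'},\qquad g_z^{-1}(0)=(s_t-x)/y .
\]
For fixed $z'$, the last variable has conditional density $\sigma\mapsto y/(\pi(1+(x+y\sigma)^2))$, whose logarithmic derivative is at most $y$ in modulus. Hence, for $b\in\bR$ and $c>0$,
\[
\bE\Big(1_{\{t<\zeta\}}\int_{\{\eps_t\im z\le c\}}F(\gamma\circ g_z,\,g_z^{-1}(0)+b)\,dn(z)\Big)\le e^{c|b|}\Lambda(F).
\]
Let $t\to0$ using Fatou's lemma, and then let $c\to0$. This gives one inequality, and the other follows on replacing $b$ by $-b$.
\end{proof}

\section{The endpoint determines the half-plane}\label{S:endpoint}

So far, many half-planes could be attached to the same point of $X$. We rule this out by comparing two ways of computing an $L^2$ norm.

Fix $f\in B$ with $\phi(f)=0$ and $f\neq0$ in $L^\infty(m)$. If $f$ is constant on $L$, then $f(Y_\infty)=0$, and this has probability zero by the uniqueness property. So $f\circ\gamma$ is almost surely non-constant. By Rudin's extension of Frostman's theorem \cite{Ru}, if $h$ is a non-constant bounded holomorphic function on $\bD$, then $h-\lambda$ has no singular inner factor for all $\lambda$ outside a set of capacity zero. Also, $h$ has only countably many critical values. By Fubini's theorem, almost every $\lambda\in\bC\setminus\{0\}$ is therefore \emph{regular}, in the sense that $f-\lambda$ almost surely has only simple zeros and no singular inner factor on $L$.

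Fix a regular $\lambda$ and put $F=f-\lambda$. Let $\Z$ be the Borel set of those $y\in\M$ such that $F(y)=0$ and $F$ does not vanish identically on the part of $y$. For a Borel set $U\subset\Z$ and $y\in U$, let $d_U(y)$ be the product of the numbers $\rho(y,y')$, where $y'\ne y$ runs over the points of $U$ in the part of $y$. We call $U$ \emph{$\delta$-separated} if $d_U\ge\delta$ on $U$. By the Blaschke condition, $\Z$ is the increasing union of the $1/k$-separated sets $\Z_k=\{d_\Z\ge1/k\}$.

Put $\kappa(z)=(\im z)^2/|z|^2=1/(1+g_z^{-1}(0)^2)$, and define
\[
\pi_U=\sum_{\gamma(z)\in U}\kappa(z),\qquad
\theta_U=\sum_{\gamma(z)\in U}\kappa(z)^2,\qquad
\nu(U)=\bE\,\pi_U .
\]
A set is null for the measure $\nu$ exactly when $L$ almost surely misses it. Moreover, $\nu$ has no atoms. Indeed, if $L$ contained a given point $y$ with positive probability, then $m=\bE\,m_{Y_t}$ would not be singular to $m_y$, contrary to (H2).

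We need two facts about a sequence $(b_j)$ in $\bD$ with $\prod_{k\ne j}\rho(b_j,b_k)\ge\delta$ for all $j$. Let $\Theta$ be its Blaschke product, and identify functions on $\bT$ with their Poisson integrals. Then
\begin{align}
\sum_j(1-|b_j|^2)|v(b_j)|^2&\le C_\delta\|v\|_2^2, &&v\in L^2(\bT),\label{E:upper}\\
\sum_j(1-|b_j|^2)|v(b_j)|^2&\ge M_\delta^{-2}\|v\|_2^2, &&v\in H^2(\bT)\ominus\Theta H^2(\bT),\label{E:lower}
\end{align}
where $M_\delta\to1$ as $\delta\to1$. The first is Carleson's embedding theorem. For the second, Earl \cite{E} showed that the $H^\infty$ interpolation constant is at most $M_\delta=(1+\sqrt{1-\delta^2})^2/\delta^2$. Interpolating random signs gives $\sum|c_j|^2\le M_\delta^2\|\sum c_je_j\|_2^2$ for the normalized kernels $e_j$, and \eqref{E:lower} follows by duality.

\begin{lemma}\label{L:palm}
Let $U$ be $\delta$-separated. Then the following statements hold.
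\begin{enumerate}[{\rm (i)}]
\item For every Borel function $\psi\ge0$,
\[
\int_U\psi\,d\nu=\lim_{t\to0}\frac14\,\bE\Big(1_{\{t<\zeta\}}\sum_{\Gamma_t(b)\in U}(1-|b|^2)\,\psi(\Gamma_t(b))\Big).
\]
\item $\pi_U\in L^2(\bP)$.
\item $\bE\,\theta_U=\nu(U)/2$, and $\bE(\xi\,\pi_U)=\int_U\widehat\xi\,d\nu$ for $\xi\in L^\infty(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma(z)=\gamma_t(x+iy)=\Gamma_t(b)$. Then $1-|b|^2=4y/(x^2+(1+y)^2)$. Since $x+iy=s_t+\eps_tz$, we get
\[
\kappa_t(z):=\frac{1-|b|^2}4\cdot\frac{1-|b|^2}{|\omega_t-b|^2}
=\kappa(z)\,\frac{1+s_t^2}{x^2+(1+y)^2}\longrightarrow\kappa(z).
\]
The set of points $b$ with $\Gamma_t(b)\in U$ is $\F_t$-measurable. For fixed $b$, the conditional expectation of $\kappa_t(z)$ is $(1-|b|^2)/4$. That of $\kappa(z)$ is
\[
\int_\bR\frac{y^2}{(x-s)^2+y^2}\,\frac{ds}{\pi(1+s^2)}=(1+y)\,\frac{1-|b|^2}4 .
\]
So each expression on the right of (i) is at most $\int_U\psi\,d\nu$, and Fatou's lemma gives the reverse inequality in the limit.

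By \eqref{E:upper} and duality, the conditional $L^2$ norm of $\sum_{\gamma(z)\in U}\kappa_t(z)$ is at most $C_\delta$. Thus (ii) also follows from Fatou's lemma.

For (iii), use Lemma \ref{L:transport} with counting measure. As $\nu(U)<\infty$, we have $\Lambda=\nu'\times d\sigma/\pi$ for a finite measure $\nu'$, whose image under $\eta\mapsto\eta(i)$ is $\nu|_U$. Integrate the functions $(1+\sigma^2)^{-2}$ and $\xi(\eta(\sigma))/(1+\sigma^2)$, and apply Lemma \ref{L:leaf}(i).
\end{proof}

For a very sparse set $U$ we thus expect $\|\pi_U\|_2^2$ to be close to $\nu(U)/2$. We now show that conditioning on the endpoint loses almost none of this.

\begin{lemma}\label{L:noloss}
If $U$ is $\delta$-separated, then
\[
\|\bE_X\pi_U\|_2^2\ge\frac{\nu(U)}{2M_\delta^2}-\nu(U)^2 .
\]
\end{lemma}
\begin{proof}
Let $R_U:H^2\to L^2(U,\nu)$ be the map $\xi\mapsto\widehat\xi|_U$. It is bounded by \eqref{E:upper} and Lemma \ref{L:palm}(i), and it is a $B$-module map. It vanishes on $FH^2$, so every $\xi$ in the range of $R_U^*$ satisfies $F\ol\xi\in H^2_0$.

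Let $W=\Z_k\setminus U$, and define a bounded linear map $T:L^2(U,\nu)\to L^2(W,\nu)$ by
\[
Tc=R_W\big(F\,\ol{R_U^*\ol c}\,\big).
\]
For $g\in B$, the difference $R_U^*(\ol{gc})-\ol g\,R_U^*\ol c$ lies in $\ol{H^2_0}$. Since $R_W$ vanishes on $FH^2$, we get $T(gc)=g\,Tc$. By the Fuglede--Putnam and Stone--Weierstrass theorems, $T$ intertwines multiplication by every continuous function on $\M$, and hence by every bounded Borel function. Taking $1_U$, we conclude that $T=0$.

Let $\xi$ be in the range of $R_U^*$ and put $\chi=F\ol\xi$. We have just shown that, almost surely, $\widehat\chi$ vanishes at every zero of $F$ in $L\setminus U$. On $\{t<\zeta\}$, transfer all functions to the disc by $\Gamma_t$, and let $\Theta$ be the Blaschke product of $\Gamma_t^{-1}(U)$. Because $\lambda$ is regular, $\Theta\ol\xi=\Theta\chi/F$ lies in the Smirnov class, and so in $H^2(\bT)$. Let $c_t$ be its value at $0$. Then $\xi-\ol c_t\Theta$ lies in $H^2(\bT)\ominus\Theta H^2(\bT)$, and \eqref{E:lower} gives
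\[
\bE_t|\xi|^2\le|c_t|^2+M_\delta^2\sum_{\Gamma_t(b)\in U}(1-|b|^2)\,|\widehat\xi(\Gamma_t(b))|^2 .
\]
We have $|c_tF(Y_t)|\le|\chi_t|$, where $\chi_t\to m(\chi)=0$ and $F(Y_t)\to-\lambda$. Hence $c_t\to0$. The variables $|c_t|^2\le\bE_t|\xi|^2$ are uniformly integrable, so Lemma \ref{L:palm}(i) yields
\[
\|\xi\|_2\le2M_\delta\|R_U\xi\|_2 .
\]
This extends to the closure of the range of $R_U^*$. Let $\xi_0$ be the projection of $1$ onto that closure. Then $R_U\xi_0=1$, and
\[
\nu(U)=\langle\xi_0,R_U^*1\rangle\le2M_\delta\,\nu(U)^{1/2}\,\|R_U^*1\|_2 .
\]
By Lemma \ref{L:palm}(iii), $R_U^*1$ is the projection onto $H^2$ of the real function $\bE_X\pi_U$, whose mean is $\nu(U)$. Therefore $\|\bE_X\pi_U\|_2^2=2\|R_U^*1\|_2^2-\nu(U)^2$, and the lemma follows.
\end{proof}

\begin{theorem}\label{T:endpoint}
Let $\gamma,\gamma'$ be two copies of the random map $\gamma$ that are conditionally independent given $Y_\infty$. Then, almost surely, $\gamma=\gamma'(r\,\cdot)$ for some $r>0$.
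\end{theorem}
\begin{proof}
We first show that $\theta_V$ is a function of $Y_\infty$ for each Borel set $V\subset\Z_k$. Fix $0<\delta<1$, and take a refining sequence of finite Borel partitions of $\M$ with mesh tending to $0$. For a cell $Q$, the set
\[
U(Q)=\{y\in V\cap Q:d_{V\cap Q}(y)\ge\delta\}
\]
is $\delta$-separated. Any two points of $V$ are eventually in different cells. Since the product defining $d_V(y)$ converges, each $y\in V$ eventually belongs to one of the sets $U(Q)$. As $\pi_V\in L^2(\bP)$, dominated convergence gives
\[
\sum_Q\pi_{U(Q)}^2\to\theta_V\ \text{ in }L^1(\bP),\qquad\sum_Q\nu(U(Q))\to\nu(V).
\]
Also $\sum_Q\nu(U(Q))^2\to0$, because $\nu$ has no atoms. Lemmas \ref{L:palm}(iii) and \ref{L:noloss} now imply
\[
\limsup\sum_Q\|\pi_{U(Q)}-\bE_X\pi_{U(Q)}\|_2^2\le\tfrac12\,\nu(V)\,(1-M_\delta^{-2}).
\]
By the Cauchy--Schwarz inequality,
\[
\limsup\Big\|\theta_V-\sum_Q(\bE_X\pi_{U(Q)})^2\Big\|_1\le\nu(V)\,(1-M_\delta^{-2})^{1/2}.
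\]
Letting $\delta\to1$ proves our assertion.

It follows that the atomic measures $V\mapsto\theta_V$ built from $\gamma$ and from $\gamma'$ almost surely coincide. This holds for each regular $\lambda$. By Fubini's theorem, it almost surely holds for almost every $\lambda$. As $f\circ\gamma$ is non-constant, for almost every $z\in\bH$ there is then a point $z'$ with $\gamma'(z')=\gamma(z)$ and $\kappa(z')=\kappa(z)$.

Thus $\gamma$ and $\gamma'$ parametrize the same part, and $\gamma=\gamma'\circ g$ for an automorphism $g$ of $\bH$ with $\kappa\circ g=\kappa$. Such a $g$ preserves the imaginary axis, so $g(z)=rz$ or $g(z)=-r/z$ for some $r>0$. In the second case, $\gamma$ would have non-tangential limit $Y_\infty$ at $\infty$. However, $\liminf|s_t|<\infty$ almost surely, by tightness. So a subsequence of the points \eqref{E:Yt} tends to $\infty$ non-tangentially, and along it $\gamma$ tends to $\phi\notin X$. This excludes the second case.
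\end{proof}

\section{Construction of the flow}\label{S:flow}

\begin{proof}[Proof of Theorem \ref{T:B}]
Let $f$ be as in Section \ref{S:endpoint}. Let $\ell\in(0,\infty)$ be the least $r$ at which $|f(\gamma(ir))-f(Y_\infty)|$ equals half of its supremum over $r>0$. The map $\gamma(\ell\,\cdot)$ does not change if $\gamma$ is composed with a dilation. By Theorem \ref{T:endpoint}, it almost surely equals $\gamma_{Y_\infty}$ for a Borel family $(\gamma_x)$. Lemmas \ref{L:leaf} and \ref{L:entrance} give (a).

For (b), apply Lemma \ref{L:transport} with hyperbolic area. In the coordinates $z=r(i-\sigma)$, this measure is $d\sigma\,dr/r$, and $g_z(w)=r(w-\sigma)$. Given a Borel function $F_0\ge0$, take
\[
F(\eta,\sigma)=F_0(\eta(\sigma+\cdot))\,1_{[0,1]}(\sigma).
\]
The lemma then says that, for each $b\in\bR$,
\[
\bE\int_0^\infty F_0(\gamma(r\,\cdot))\,\frac{dr}r=\bE\int_0^\infty F_0(\gamma(r(b+\cdot)))\,\frac{dr}r ,
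\]
which is (b).

The forward implication of (c) was noted after Lemma \ref{L:leaf}. Conversely, assume that $u\circ\gamma\in H^\infty(\bR)$ almost surely, and let $h\in B$ with $\phi(h)=0$. On $\{t<\zeta\}$ we have $(uh)_t=u_th_t$. Letting $t\to0$ gives $m(uh)=0$. By (H1), $u\in H^2\cap L^\infty(m)=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
(ii)$\Leftrightarrow$(iii)$\Leftrightarrow$(iv): This is Muhly's theorem \cite{Mu1}.

(i)$\Rightarrow$(ii): The characteristic function of $\{a=0\}$ lies in $L^\infty(m)$, so it is a closed projection.

(ii)$\Rightarrow$(i): If $aq=0$ with $a\ne0$, then $q\le e^{-n|a|}$ for all $n$, so $m(q)\le m\{a=0\}=0$. If $q$ is closed and $m(q)=0$, then \cite[Theorem 9.4]{BC} gives $b\in A$ peaking at a null projection that dominates $q$. Take $a=1-b$.

(v)$\Rightarrow$(ii): Let $a\in A$. On almost every orbit, $a$ vanishes either almost everywhere or almost nowhere. Hence the characteristic function of $\{a=0\}$ lies in $H^\infty(\alpha)=A$. Since $m$ is multiplicative, this set has measure $0$ or $1$.

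(ii)$\Rightarrow$(v): Every real function in $L^\infty(m)$ is $\log|g|$ for some $g$ invertible in $A$ \cite{SW}. Start with a separable, weak-$*$ dense, unital subalgebra $B_0\subset A$. Obtain $B_{n+1}$ from $B_n$ by adjoining $g^{\pm1}$ for countably many such $g$, chosen so that the functions $\log|g|$ form a dense subset of the self-adjoint part of $\mathrm C^*(B_n)$. The closure $B$ of $\bigcup_nB_n$ is logmodular on the spectrum of $\mathrm C^*(B)$, which is compact and metrizable. We may take this space as $X$ without changing $L^\infty(m)$. The character $\phi=m|_B$ is not in $X$, because $A\ne\bC$.

Assume first that the part of $\phi$ is non-trivial. This is Merrill's case \cite{Me}, and the argument is short. Let $Z$ be as in (H3) and let $g\in A$. By the Wold decomposition, $g-\bE(g\,|\,Z)$ is a bounded element of $\bigcap_nZ^nH^2$, and this space is invariant under all bounded Borel functions of $Z$. Multiplying by the characteristic functions of the two half-circles and using (ii), we get $g=\bE(g\,|\,Z)$. Hence $Z$ identifies $A\subset L^\infty(m)$ with $H^\infty\subset L^\infty(\bT)$, and the rotation flow gives (v).

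If the part of $\phi$ is trivial, apply Theorem \ref{T:B}. The Borel map $(x,r)\mapsto\gamma_x(r\,\cdot)$ is injective, since $x$ is the limit at $0$ and $\gamma_x$ is injective. It therefore identifies $\widetilde M$ with $L^\infty$ of the measure in (b). Under this identification $(D_cF)(\eta)=F(\eta(c\,\cdot))$, so the formula
\[
(\alpha_tF)(\eta)=F(\eta(t+\cdot))
\]
defines an affine flow. For $u\in L^\infty(m)$ we have $(\alpha_tu)(x,r)=u(\gamma_x(rt))$, and (c) says that $A=H^\infty(\alpha)$. An invariant element of $L^\infty(m)$ lies in $A\cap\ol A=\bC$, so $\alpha$ is ergodic.
\end{proof}

We finish with two consequences. The first is immediate from Theorem \ref{T:B}.

\begin{corollary}
Let $B$ be a logmodular algebra on a compact metric space $X$ whose spectrum contains no analytic disc. Then $H^\infty(m_\phi)$ has zero divisors for every character $\phi\notin X$.
\end{corollary}

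The second shows how results about the disc can be transferred to these algebras, by way of the corona theorem.

\begin{corollary}
In the setting of Theorem \ref{T:B}, let $f_1,\dots,f_n\in A$ and $\delta>0$. Assume that $\sum_j|\widehat f_j\circ\gamma_x|\ge\delta$ on $\bH$ for almost every $x$. Then there are $g_1,\dots,g_n\in A$ such that $\sum_jf_jg_j=1$.
\end{corollary}
\begin{proof}
On $\{t<\zeta\}$, Carleson's corona theorem gives $G_j\in H^\infty(\bH)$ with $\sum_j(\widehat f_j\circ\gamma_t)G_j=1$ and $\|G_j\|\le C(n,\delta)$. Choose the solution of least $L^2$ norm for harmonic measure at $i$, which is $\F_t$-measurable. Put $g_j^t=\bE_X(1_{\{t<\zeta\}}G_j(s_t))$. Then
\[
\sum_jf_jg_j^t=\bE_X1_{\{t<\zeta\}}\to1 .
\]
For $h\in B$ with $\phi(h)=0$, we have $|m(g_j^th)|\le C(n,\delta)\,\bE|h_t|\to0$. Hence any weak-$*$ cluster point of $(g_1^t,\dots,g_n^t)$ has its entries in $A$ and solves the equation.
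\end{proof}

\end{document}
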